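# Homotopy invariance and representability of continuous K-theory without resolution of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlhausen, Yaylali and Zhou showed that continuous K-theory is represented by $\mathbb Z\times BGL$ in rigid analytic $\mathbb A^1$-homotopy theory, assuming that regular models exist locally. We prove, without this assumption, that continuous K-theory is $\mathbb A^1$-invariant on every regular rigid space over every nonarchimedean field. The same holds for every regular Tate ring with a quasi-excellent ring of definition of finite dimension. Representability follows over all such bases, including $\mathbb Q_p$, $\mathbb F_p((t))$ and $\mathbb C_p$. We also show that $\mathbb A^1$-invariance can fail for a regular Tate ring whose ring of definition is noetherian but not quasi-excellent.

## 1. Introduction

Rings are commutative, Tate rings are complete, and $K$ is nonconnective K-theory. Let $A$ be a Tate ring with ring of definition $R$ and pseudo-uniformiser $\pi\in R$. Morrow's continuous K-theory is
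$$K^{\rm cont}(A)=\text{“lim”}_n\,K^{(n)}(R),\qquad K^{(n)}(R)=\operatorname{cofib}\big(K(R\text{ on }\pi)\to K(R/\pi^n)\big).$$
We regard it as an object of $\mathrm{Pro}(\mathrm{Sp}^+)$, where $\mathrm{Sp}^+$ denotes bounded above spectra. The symbol $\mathbb A^1$ denotes the analytic affine line.

### Known results

Kerz, Saito and Tamme [KST1, Prop. 5.14, Thm. 6.19] proved that
$$K^{\rm cont}(A)\longrightarrow \text{“lim”}_{t\mapsto\pi t}\,K^{\rm cont}(A\langle t\rangle)\tag{1}$$
is an equivalence, and that $K^{\rm cont}(A)$ agrees with their analytic K-theory $K^{\rm an}(A)$, under the following hypothesis.

> (†) $A$ has a noetherian ring of definition $R$, and some proper morphism from a regular scheme to $\operatorname{Spec}R$ is an isomorphism over $\operatorname{Spec}A$.

Dahlhausen, Yaylali and Zhou [DYZ, §5.1] proved $\Omega^\infty K^{\rm an}\simeq L_{\rm mot}(\mathbb Z\times BGL)$ over an affinoid base with a noetherian ring of definition of finite dimension. They assume that every smooth space over the base satisfies (†) locally. This assumption is known only in residue characteristic zero. Over $\mathbb Q_p$, for example, their result is unconditional only after étale sheafification. They also proved (1) for local Tate pairs, and conjectured $\mathbb A^1$-invariance for all regular analytic adic spaces [DYZ, §4.4].

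The analogue of (1) for Picard groups of smooth affinoids is proved in [KST3], where the case of $K_0$ requires a regular model. The recent preprint [Kim] concerns $\mathbb A^1$-invariance for affinoids of good reduction. We have not compared its statements with ours in detail. Nothing below makes an assumption on the reduction.

### New results

Call a Tate ring *of excellent type* if one of the following holds.

- **(E1)** It has a noetherian, quasi-excellent ring of definition of finite dimension.
- **(E2)** It is an affinoid algebra over a complete, nontrivially valued nonarchimedean field $k$. The field need not be discretely valued or perfect.

An adic space is *regular of excellent type* if it is covered by spaces $\operatorname{Spa}(A,A^+)$ with $A$ regular and of excellent type.

**Theorem A.** *Let $A$ be regular of excellent type. Then (1) is an equivalence, and $K^{\rm cont}(A)\simeq K^{\rm an}(A)$. For every adic space $X$ that is regular of excellent type, $K^{\rm cont}(X)\to K^{\rm cont}(X\times\mathbb A^1)$ is an equivalence.*

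In degree zero, this gives a single integer $j$ such that every finite projective $A\langle t\rangle$-module becomes stably extended from $A$ after the substitution $t\mapsto\pi^jt$.

For the next theorem, let $\mathcal V$ be spaces, light condensed spaces, or the category $\mathrm{Pro}(\mathrm{Spc}^+)$ of pro-truncated spaces. Let $\mathrm{RigH}(B,\mathcal V)$ be the category of $\mathbb A^1$-invariant $\mathcal V$-valued Nisnevich sheaves on smooth adic spaces over $B$.

**Theorem B.** *Let $B$ be an adic space covered by spectra of strongly noetherian Tate rings.*

1. *The canonical map $\mathbb Z\times BGL\to\Omega^\infty K^{\rm cont}$ is a motivic equivalence.*
2. *If $B$ is regular of excellent type, then in $\mathrm{RigH}(B,\mathcal V)$*
$$L_{\rm mot}(\mathbb Z\times BGL)\simeq\Omega^\infty K^{\rm cont}\simeq\Omega^\infty K^{\rm an}.$$

Some hypothesis beyond regularity is necessary in Theorem A.

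**Theorem C.** *There is a two-dimensional noetherian $\pi$-adically complete domain $R$ such that $A=R[1/\pi]$ and all its rational localisations are regular, but (1) is not an isomorphism on $\pi_0$.*

Thus the conjecture of [DYZ] holds for all regular rigid spaces, but not in the generality in which it was stated.

Resolution of singularities is replaced by an algebraic result. For a coherent ring $R$, let $D_{\rm sg}(R)=D^b_{\rm coh}(R)/\mathrm{Perf}(R)$. We say that $a\in R$ *kills* $D_{\rm sg}(R)$ if $a\cdot\mathrm{id}_X=0$ for every object $X$. Write $NK(R)$ for the fibre of $K(R[t])\to K(R)$, $t\mapsto0$.

**Theorem D.** *Let $R$ be coherent, and suppose that $a\in R$ kills $D_{\rm sg}(R)$. Then for each $i\ge1$ the substitution $t\mapsto at$ induces a nilpotent endomorphism of $NK_i(R)$.*

Vorst's localisation theorem [Vo] gives nilpotence on each individual element when $R[1/a]$ is regular. Theorem A needs an exponent independent of the element. We obtain it by applying K-theory to an infinite product of categories.

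### Facts used about continuous K-theory

- **(F1)** $K^{\rm cont}(A)$ is independent of $R$, and $K_0(A)\cong K_0^{\rm cont}(A)$ [KST1, Props. 5.4, 5.10]. For $i\le0$, the group $\pi_iK^{(n)}(R)$ is independent of $n$, by nil-invariance.
- **(F2)** $K^{\rm cont}$ extends from Tate affinoids to a Nisnevich sheaf on analytic adic spaces [DYZ, §4.1]. In particular, the target of (1) is its value on $\operatorname{Spa}(A,A^+)\times\mathbb A^1$.
- **(F3)** If $A$ is of excellent type, then $K_i^{\rm cont}(A)=0$ for $i\ll0$ [DYZ, §4.2].
- **(F4)** If $A$ is of excellent type, then naturally $K^{\rm an}(A)\simeq|K^{\rm cont}(\operatorname{Spa}(A,A^+)\times\Delta^\bullet)|$, where $\Delta^m\cong\mathbb A^m$ is the analytic simplex ([KST2, Cor. 2.9], [DYZ, §4.3]).

Fact (F4) is used only for the assertions about $K^{\rm an}$.

## 2. Proof of Theorem D

For a stable ∞-category $\mathcal C$, let $\mathrm{End}(\mathcal C)$ be the stable ∞-category of pairs $(X,f\colon X\to X)$. Its mapping spectra are
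$$\operatorname{map}((X,f),(Y,g))=\operatorname{fib}\big(\operatorname{map}(X,Y)\xrightarrow{\,h\mapsto gh-hf\,}\operatorname{map}(X,Y)\big).\tag{2}$$
Put $U(X,f)=X$ and $\iota(X)=(X,0)$. For a full stable subcategory $\mathcal Q\subset\mathrm{End}(\mathcal C)$ containing $\iota(\mathcal C)$, let $\widetilde K_i(\mathcal Q)$ be the kernel of the split surjection $U\colon K_i(\mathcal Q)\to K_i(\mathcal C)$.

A natural transformation $a\colon\mathrm{id}_{\mathcal C}\to\mathrm{id}_{\mathcal C}$ gives an exact endofunctor $\Phi(X,f)=(X,af)$ with $U\Phi=U$. In (2), it acts by the identity on the first copy of $\operatorname{map}(X,Y)$ and by $a_Y$ on the second.

**Lemma 2.1.** *Suppose that $\mathcal C$ is small, that $a_X\simeq0$ for every $X$, and that $\Phi$ preserves $\mathcal Q$. Then $\Phi$ is nilpotent on $\widetilde K_i(\mathcal Q)$ for each $i\ge1$.*

The nullhomotopies need not be natural in $X$.

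*Proof.* Put $\mathcal C'=\prod_{\mathbb N}\mathcal C$ and $\mathcal Q'=\prod_{\mathbb N}\mathcal Q\subset\mathrm{End}(\mathcal C')$. The map $a$ is still null on every object of $\mathcal C'$. Consider
$$U\colon\operatorname{colim}\big(\mathcal Q'\xrightarrow{\Phi}\mathcal Q'\xrightarrow{\Phi}\cdots\big)\longrightarrow\mathcal C'.$$
This functor is essentially surjective. It is fully faithful because the second term of (2) vanishes in the colimit. So it is an equivalence.

K-theory of small stable ∞-categories commutes with filtered colimits. By Kasprowski–Winges [KW], it also commutes with infinite products. Hence
$$\operatorname{colim}_\Phi\ \prod_{\mathbb N}\widetilde K_i(\mathcal Q)=0.$$
If $\Phi$ were not nilpotent, we could choose elements $x_n$ with $\Phi^nx_n\ne0$. The sequence $(x_n)$ would be nonzero in this colimit. ∎

Now let $R$ be coherent. Put $\mathcal P=\mathrm{Perf}(R)$, $\mathcal D=D^b_{\rm coh}(R)$ and $\mathcal S=\mathcal D/\mathcal P$. Let $\mathrm{Nil}(\mathcal P)$ and $\mathrm{Nil}(\mathcal D)$ consist of the pairs $(X,f)$ with $f$ nilpotent on $H_*(X)$.

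**Lemma 2.2.** *The objects $(Y,0)$ generate $\mathrm{Nil}(\mathcal D)$ as a stable category, and $\widetilde K_i(\mathrm{Nil}(\mathcal D))=0$ for $i\ge0$.*

*Proof.* The standard t-structure induces a bounded t-structure on $\mathrm{Nil}(\mathcal D)$. Its heart consists of finitely presented modules $M$ with a nilpotent endomorphism $f$. By coherence, the submodules $f^jM$ form a finite filtration in the heart, and $f$ is zero on the graded pieces. This proves the first assertion.

By Quillen's dévissage, $\iota$ induces an equivalence on the connective K-theory of the hearts. Barwick's theorem of the heart [Ba] identifies the connective K-theory of a category with bounded t-structure with that of its heart. Both $\mathcal D$ and $\mathrm{Nil}(\mathcal D)$ are idempotent complete, so the second assertion follows. ∎

**Lemma 2.3.** *The functor $\mathcal Q:=\mathrm{Nil}(\mathcal D)/\mathrm{Nil}(\mathcal P)\to\mathrm{End}(\mathcal S)$ is fully faithful.*

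*Proof.* By Lemma 2.2, it suffices to consider maps into an object $(Y,0)$. Take the localisation triangle $Y'\to Y\to Y''$ in $\mathrm{Ind}(\mathcal D)$, with $Y'\in\mathrm{Ind}(\mathcal P)$ and $Y''$ right orthogonal to $\mathcal P$. Then $\operatorname{map}_{\mathcal S}(X,Y)=\operatorname{map}(X,Y'')$ for $X\in\mathcal D$.

Extend $\iota$ to ind-objects. We have $\iota Y'\in\mathrm{Ind}(\mathrm{Nil}(\mathcal P))$. Taking filtered colimits in (2) gives
$$\operatorname{map}((X,f),\iota Y'')=\operatorname{fib}\big(f^*\colon\operatorname{map}(X,Y'')\to\operatorname{map}(X,Y'')\big).$$
This vanishes when $X$ is perfect. So $\iota Y'\to\iota Y\to\iota Y''$ is the localisation triangle for $\mathrm{Nil}(\mathcal P)\subset\mathrm{Nil}(\mathcal D)$. The left side of the formula is therefore the mapping spectrum in $\mathcal Q$. The right side is the mapping spectrum in $\mathrm{End}(\mathcal S)$. ∎

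The next lemma is a form of a classical fact [Gr, St]. We include a proof to verify the equivariance.

**Lemma 2.4.** *There is an injection $NK_{i+1}(R)\to\widetilde K_i(\mathrm{Nil}(\mathcal P))$ that intertwines $t\mapsto at$ with $\Phi$.*

*Proof.* Let $\mathrm{Kr}$ be the category of diagrams $u,v\colon X\rightrightarrows Y$ in $\mathcal P$. Beilinson's equivalence $\mathrm{Kr}\simeq\mathrm{Perf}(\mathbb P^1_R)$ sends such a diagram to the cofibre of $ux_0-vx_1\colon X\otimes\mathcal O(-1)\to Y\otimes\mathcal O$. Restriction to $\operatorname{Spec}R[t]$ becomes
$$L(u,v)=\operatorname{cofib}(u-tv\colon X[t]\to Y[t]).$$
If $L(u,v)=0$, setting $t=0$ shows that $u$ is invertible. Moreover, $1-tf$ is bijective on $H_*(X)[t]$ exactly when $f$ is nilpotent on the finitely generated module $H_*(X)$. Thus $(X,f)\mapsto(\mathrm{id},f)$ identifies $\mathrm{Nil}(\mathcal P)$ with $\ker L$. Localisation [TT] gives a fibre sequence
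$$K(\mathrm{Nil}(\mathcal P))\to K(\mathrm{Kr})\to K(R[t]).$$
The functor $(u,v)\mapsto(u,av)$ acts on this sequence. It induces $\Phi$ on the left and $t\mapsto at$ on the right.

By additivity, the image of $K_{i+1}(\mathrm{Kr})$ in $K_{i+1}(R[t])$ is $K_{i+1}(R)$. So the boundary map is injective on $NK_{i+1}(R)$. Its image is killed by $U$, because $U$ factors through $\mathrm{Kr}$. ∎

*Proof of Theorem D.* The localisation sequence of $\mathcal P\to\mathcal D\to\mathcal S$ is a retract of that of $\mathrm{Nil}(\mathcal P)\to\mathrm{Nil}(\mathcal D)\to\mathcal Q$. Taking kernels of $U$ gives $\Phi$-equivariant exact sequences
$$\widetilde K_{i+1}(\mathcal Q)\to\widetilde K_i(\mathrm{Nil}(\mathcal P))\to\widetilde K_i(\mathrm{Nil}(\mathcal D))=0\qquad(i\ge0).$$
By Lemmas 2.3 and 2.1, $\Phi$ is nilpotent on the first group, and hence on the second. Apply Lemma 2.4. ∎

## 3. Killing the singularity category of a model

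A *model* will mean a $\pi$-adically complete, $\pi$-torsion-free ring $R$ such that $A=R[1/\pi]$ is regular and one of the following holds:

- $R$ is noetherian, quasi-excellent and finite-dimensional;
- $R$ is topologically of finite type over $k^\circ$, and $\pi$ is a pseudo-uniformiser of $k$.

Every regular Tate ring of excellent type has a model. The ring $R$ itself may be singular.

**Proposition 3.1.** *For every model $R$, some power of $\pi$ kills $D_{\rm sg}(R)$.*

We use three elementary facts about a coherent ring $R$.

**(a)** Every object of $D_{\rm sg}(R)$ is a shift of a finitely presented module, and this module can be replaced by any of its syzygies. To see this, truncate a free resolution.

**(b)** If $M$ is finitely presented and $M[1/\pi]$ is projective, then some $\pi^r\mathrm{id}_M$ factors through a finite free module. This follows by clearing denominators.

**(c)** If $d\ge1$ and $a$ kills $\operatorname{Tor}_d^R(-,-)$, then $a$ kills $D_{\rm sg}(R)$. Indeed, let $\Omega$ be a $(d-1)$-st syzygy of a finitely presented module $M$. Choose $0\to\Omega'\to F\to\Omega\to0$ with $F$ finite free. Writing $(-)^\vee=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$, we have $\operatorname{Ext}^1(\Omega,\Omega')^\vee=\operatorname{Tor}_d(M,\Omega'^\vee)$. So $a$ kills the extension class, and $a\cdot\mathrm{id}_\Omega$ factors through $F$. Now use (a).

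### 3.1. The quasi-excellent case

This case is a known consequence of strong generation; compare [IT, Liu]. Aoki [Ao] proved that $D^b_{\rm coh}(R)$ has a strong generator $G$. Thus, for some fixed $n$, every object is a summand of an extension of at most $n$ finite sums of shifts of $G$.

Since $A$ has finite global dimension, (a) and (b) show that some $\pi^r$ kills $G$ in $D_{\rm sg}(R)$. If $a$ and $b$ kill the outer terms of a triangle, then $ab$ kills the middle term. Hence $\pi^{rn}$ kills $D_{\rm sg}(R)$.

### 3.2. Affinoid algebras in characteristic zero

In the two lemmas below, $k$ has any characteristic and $R$ is flat and topologically of finite type over $k^\circ$. Such a ring is coherent and topologically of finite presentation. Its finite modules are $\pi$-complete, and its finite $\pi$-torsion-free modules are finitely presented [Bo, §7.3].

**Lemma 3.2.** *Let $P$ be a $\pi$-complete, $\pi$-torsion-free $R$-module with $P/\pi$ flat over $R/\pi$. Then $P$ is flat.*

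*Proof.* By the flatness criterion for nilpotent ideals, $P/\pi^n$ is flat over $R/\pi^n$ for every $n$. Hence $\operatorname{Tor}_1^R(M,P)=0$ for every $\pi$-power torsion module $M$.

It remains to treat a finite $\pi$-torsion-free module $M$. Choose a resolution $F$ of $M$ by finite free modules. Then $F/\pi^n$ resolves $M/\pi^n$, so $F\otimes P/\pi^n$ is exact in positive degrees. The transition maps are surjective, so the limit $F\otimes P$ is also exact in positive degrees. ∎

**Lemma 3.3.** *Put $R^{\rm e}=R\,\widehat\otimes_{k^\circ}R$. Let*
$$0\to\Omega\to F_{d-1}\to\cdots\to F_0\to R\to0$$
*be an exact sequence of $R^{\rm e}$-modules with the $F_i$ finite free. Suppose that $a\in k^\circ$ and that $a\cdot\mathrm{id}_\Omega$ factors through a finite free module. Then $a$ kills $\operatorname{Tor}^R_{d+2}(-,-)$.*

*Proof.* By Lemma 3.2, $R^{\rm e}$ is flat over the second factor $R$. So the sequence stays exact when tensored over that factor with any module $M$.

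Let $M$ be finite and $\pi$-torsion-free. Then $R^{\rm e}\otimes_RM$ is complete and $\pi$-torsion-free. Its reduction $R/\pi\otimes_{k^\circ/\pi}M/\pi$ is flat over the first factor $R/\pi$, because $M$ is flat over $k^\circ$. By Lemma 3.2, $R^{\rm e}\otimes_RM$ is flat over the first factor $R$. Hence
$$\operatorname{Tor}_{d+1}(M,-)=\operatorname{Tor}_1(\Omega\otimes_RM,-).$$
This functor is killed by $a$, since multiplication by $a$ on $\Omega\otimes_RM$ factors through a flat module. Apply this to first syzygies of finitely presented modules, and then pass to filtered colimits. ∎

Suppose now that $R$ is a model and $\operatorname{char}k=0$. The affinoid algebra $R^{\rm e}[1/\pi]$ is flat over $A$. Its closed fibres are the regular rings $A\otimes_kL$, with $L/k$ finite. It is therefore regular, and has finite global dimension. By (b), Lemma 3.3 applies for large $d$, with $a$ a power of $\pi$. Fact (c) proves Proposition 3.1 in this case.

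In any characteristic, Lemma 3.3 applies to $T=k^\circ\langle x_1,\dots,x_n\rangle$, with the Koszul resolution of the diagonal and $a=1$. It gives
$$\operatorname{Tor}^T_{n+2}(-,-)=0.\tag{3}$$

### 3.3. Affinoid algebras in characteristic $p$

Here $A$ need not be smooth over $k$. Write $R=T/(f_1,\dots,f_s)$, with $T$ as in (3), and put $d=n+2$. By (c), it suffices to show that a power of $\pi$ kills $\operatorname{Tor}_d^R(-,-)$.

**Step 1: we may assume that $k$ has a countable dense subset.** Suppose the assertion fails. Choose finitely presented modules with $\pi^r\operatorname{Tor}_d(M_r,M'_r)\ne0$ for each $r$. Let $k_0$ be the closed subfield generated by $\pi$, by the coefficients of the $f_i$, and by the coefficients of power series presenting these modules. Everything descends to $R_0=k_0^\circ\langle x\rangle/(f)$.

The map $k_0^\circ\langle x\rangle\to T$ is flat by Lemma 3.2. It is faithfully flat, because this holds modulo $\pi$ and $\pi$ lies in the Jacobson radical. So $R_0\to R$ is faithfully flat. Hence $R_0$ is a model for which the assertion also fails.

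**Step 2: subfields of $k'=k^{1/p}$.** We construct complete fields $k'\supset k_1\supset k_2\supset\cdots$ such that:

- $[k':k_m]<\infty$ and $\bigcap_mk_m=k$;
- each $k_m$ is isomorphic, as a topological $k$-vector space, to a space $c_0(J,k)$ of null families, with $1$ as a basis vector.

The method is that of Kiehl's topological $p$-bases [Ki]. If $k'/k$ is finite, take $k_m=k$. Otherwise choose $b_1,b_2,\ldots$ so that the fields $F_j=k(b_1,\dots,b_j)$ have dense union in $k'$ and $[F_j:F_{j-1}]=p$. Choose real numbers $c_j>1$ with $\prod c_j^{p-1}\le2$. Put $\delta_j=\operatorname{dist}(b_j,F_{j-1})>0$. After subtracting an element of $F_{j-1}$ from $b_j$, we may assume $|b_j|\le c_j\delta_j$.

Let $g=\sum g_iX^i\in F_{j-1}[X]$ be nonzero of degree less than $p$, and let $\beta$ be a root. Since $b_j$ is purely inseparable over $F_{j-1}$, all conjugates of $\beta$ have the same distance from $b_j$. Their number is prime to $p$, and their average lies in $F_{j-1}$. So $|\beta-b_j|\ge\delta_j$, and hence $\max(|\beta|,|b_j|)\le c_j|\beta-b_j|$. Multiplicativity of the Gauss norm gives
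$$\max_i|g_ib_j^i|\le c_j^{p-1}|g(b_j)|.$$
By induction, $\max_\nu|a_\nu b^\nu|\le2\,|\sum a_\nu b^\nu|$ for every finite $k$-linear combination of monomials with all exponents less than $p$. After rescaling by powers of $\pi$, these monomials identify $k'$ with a space of null families. Take $k_m$ to be the closure of $k(b_{m+1},b_{m+2},\dots)$.

**Step 3: $A_m=A\,\widehat\otimes_kk_m$ is regular for some $m$.** First let $L/k$ be finite. The $k'$-spans in $L\otimes_kk'$ of the nilradicals of $L\otimes_kk_m$ form a decreasing sequence. It stabilises at a subspace $V$, which is defined over $k_m$ for all large $m$. The reduced echelon basis of $V$, relative to a $k$-basis of $L$, therefore has coordinates in $\bigcap k_m=k$. Its members are nilpotent elements of $L$, so $V=0$. Thus the local artinian ring $L\otimes_kk_m$ is a field for large $m$.

The map $A\to A_m$ is faithfully flat, as in Step 1. It is a homeomorphism on spectra, because $A_m^p\subset A$. Let $U_m\subset\operatorname{Spec}A$ correspond to the regular locus of $A_m$. It is open because affinoid algebras are excellent [Ki]. Also $U_m\subset U_{m+1}$, because $A_{m+1}\to A_m$ is faithfully flat.

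A closed point with residue field $L$ lies in $U_m$ as soon as the fibre $L\otimes_kk_m$ is a field. By quasi-compactness, $U_m=\operatorname{Spec}A$ for some $m$.

**Step 4: Frobenius is flat and split up to a power of $\pi$.** For this $m$, the map $A_m\to A^{1/p}$ is a finite map of regular rings and a homeomorphism on spectra. It is therefore faithfully flat. So $A^{1/p}$ is a finite projective $A_m$-module with $A_m\cdot1$ as a summand.

Linear maps between finite $A_m$-modules are continuous, and $A_m\cong c_0(J,A)$. Hence $A^{1/p}$ is a topological direct summand of some $c_0(J',A)$, and $A\to A^{1/p}$ has a continuous $A$-linear retraction. Continuous linear maps are bounded, and $c_0(J',R)$ is flat by Lemma 3.2. Put $R_e=R^{1/p^e}$ for $e\ge1$. Clearing denominators gives an integer $N$ such that
$$\pi^N\operatorname{Tor}_1^R(R_1,-)=0,\quad\text{and some $R$-linear map $R_1\to R$ sends $1$ to $\pi^N$.}\tag{4}$$

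We claim that (4) holds for every $R_e$, with $\pi^{2N}$ in place of $\pi^N$. Assume this for $e$. Taking $p$-th roots gives both properties for $R_{e+1}$ over $R_1$, with the constant $\pi^{2N/p}$. This constant divides $\pi^N$ in $R_1$. The second property for $R_{e+1}$ over $R$ now follows by composition. The first follows from the exact sequence
$$R_{e+1}\otimes_{R_1}\operatorname{Tor}_1^R(R_1,M)\to\operatorname{Tor}_1^R(R_{e+1},M)\to\operatorname{Tor}_1^{R_1}(R_{e+1},R_1\otimes_RM).$$

Pass to the perfection $R_\infty=\operatorname{colim}R_e$. We find that $\pi^{2N}$ kills $\operatorname{Tor}_i^R(R_\infty,-)$ for all $i>0$. It also kills the kernel of $H_d(C)\to H_d(C\otimes^L_RR_\infty)$ for every complex $C$.

**Step 5: conclusion.** The perfection $T_\infty$ is a filtered colimit of copies of $T$, so it satisfies (3). Tensor products of perfect rings have no higher Tor [BS, Lemma 3.16]. Hence $R_\infty\otimes^L_{T_\infty}R_\infty=R_\infty$. So Tor over $R_\infty$ agrees with Tor over $T_\infty$, and vanishes in degree $d$.

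For $R$-modules $M$ and $M'$, put $M_\infty=M\otimes^L_RR_\infty$, and define $M'_\infty$ likewise. Filter both complexes by their truncations. This gives $H_d(M_\infty\otimes^L_{R_\infty}M'_\infty)$ a filtration of length at most $(d+1)^2$, whose pieces are subquotients of
$$\operatorname{Tor}^{R_\infty}_{d-i-j}(H_iM_\infty,H_jM'_\infty).$$
The piece with $i=j=0$ vanishes, and the others are killed by $\pi^{2N}$. Apply the last statement of Step 4 to $C=M\otimes^L_RM'$. It shows that $\pi^{2N((d+1)^2+1)}$ kills $\operatorname{Tor}_d^R(M,M')$. This completes the proof of Proposition 3.1. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *If $R$ is a model, then so are $R\langle t\rangle$ and $R\langle s^{\pm1}\rangle$. If $X$ is regular of excellent type, then so is every smooth adic space over $X$.*

*Proof.* In case (E1), Gabber's theorem implies that $R\langle x_1,\dots,x_n\rangle$ is quasi-excellent and regular over $R$ [KST1, Prop. 3.1]. In case (E2), $A\langle x\rangle$ is flat over $A$ with regular closed fibres. In both cases $A\langle x\rangle$ is regular of excellent type.

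The same is then true of $A\langle x\rangle/(f_1,\dots,f_r)$ whenever an $r\times r$ Jacobian minor is invertible in the quotient. Indeed, the $f_i$ are then linearly independent in $\mathfrak m/\mathfrak m^2$ at each maximal ideal $\mathfrak m$ containing them. This covers $A\langle s^{\pm1}\rangle$ and rational localisations. Smooth spaces locally have this form by [Hu, 1.6.10, 1.7.1]. ∎

Let $\sigma$ denote the substitution $t\mapsto\pi t$.

**Proposition 4.2.** *For every model $R$ and every $i\in\mathbb Z$, the map $\sigma$ is nilpotent on $NK_i(R\text{ on }\pi)$.*

*Proof.* Since $A$ is regular and noetherian, $NK(A)=0$. Hence $NK(R\text{ on }\pi)\simeq NK(R)$. For $i\ge1$, apply Theorem D to the power of $\pi$ given by Proposition 3.1.

The Bass fundamental theorem with supports and excision [TT] give a $\sigma$-equivariant injection
$$NK_{i-1}(R\text{ on }\pi)\hookrightarrow NK_i(R[s^{\pm1}]\text{ on }\pi)\cong NK_i(R\langle s^{\pm1}\rangle\text{ on }\pi).$$
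Since $R\langle s^{\pm1}\rangle$ is a model, descending induction on $i$ finishes the proof. ∎

*Proof of Theorem A.* Choose a model $R$ of $A$. Let $\widehat N_n$ be the fibre of the map $K^{(n)}(R\langle t\rangle)\to K^{(n)}(R)$ given by $t\mapsto0$. Excision gives a $\sigma$-equivariant cofibre sequence
$$NK(R\text{ on }\pi)\to NK(R/\pi^n)\to\widehat N_n.$$
On the middle term $\sigma^n$ is zero. By Proposition 4.2, $\sigma$ is therefore nilpotent on each group $\pi_i\widehat N_n$. So all homotopy pro-groups of $\text{“lim”}_{\sigma,n}\widehat N_n$ vanish.

By (F1) and (F3), applied to $A$ and $A\langle t\rangle$, the spectra $\widehat N_n$ are uniformly bounded below. Hence this pro-spectrum is zero in $\mathrm{Pro}(\mathrm{Sp}^+)$ [KST1, Lemma 2.8]. Thus (1) is an equivalence.

By (F2), $K^{\rm cont}(-)\to K^{\rm cont}(-\times\mathbb A^1)$ is a map of sheaves on $X$. It is an equivalence on the rational subsets of any regular affinoid of excellent type. These are closed under intersection, so it is an equivalence on every open subset of such an affinoid. Čech descent gives the equivalence on $X$.

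Finally, by Lemma 4.1 we may iterate this with $X\times\mathbb A^m$ in place of $X$. The simplicial object in (F4) is therefore constant, and $K^{\rm cont}(A)\simeq K^{\rm an}(A)$. ∎

## 5. Proof of Theorem B

We follow the strategy of [MV] and [DYZ, §5], arranged so that regularity enters only at the last step.

Let $\mathrm{Sm}_B$ be the category of smooth adic spaces over $B$. Call a presheaf *motivic* if it is an $\mathbb A^1$-invariant Nisnevich sheaf. A map $G\to G'$ is a *motivic equivalence* if it induces an equivalence on maps into every motivic presheaf. If $G'$ is itself motivic, this says that $G'=L_{\rm mot}G$. For any $G$, the map
$$G\to\operatorname{Sing}G=|G(-\times\Delta^\bullet)|$$
is a motivic equivalence [DY, Lemma 3.6].

Let $c\colon\mathrm{Spc}\to\mathcal V$ be the left adjoint of $\operatorname{Map}_{\mathcal V}(*,-)$. We use $c$ to regard presheaves of spaces as $\mathcal V$-valued. By adjunction, it preserves motivic equivalences.

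The functor $\text{“lim”}E_\lambda\mapsto\lim c\Omega^\infty E_\lambda$ from $\mathrm{Pro}(\mathrm{Sp}^+)$ to $\mathcal V$ preserves limits. Applied to $K^{\rm cont}$, it gives a Nisnevich sheaf $\mathcal K$. This is the object called $\Omega^\infty K^{\rm cont}$ in Theorem B. On an affinoid with ring of definition $R$, its value is $\lim_nc\Omega^\infty K^{(n)}(R)$. Here we use convergence of Postnikov towers; for condensed spaces see [MR].

**Lemma 5.1.** *The map $\mathbb Z\times BGL(\mathcal O(-))\to\Omega^\infty K(\mathcal O(-))$ is a motivic equivalence.*

*Proof.* The map $\mathbb Z\times BGL^+\to\Omega^\infty K$ is a base change of $\mathbb Z\to K_0$. The latter becomes an isomorphism after sheafification, because finite projective modules are locally free. Sheafification is left exact, so it remains to treat $BGL\to BGL^+$.

Let $f\colon BGL\to E$ be a map to a motivic presheaf of spaces. The restrictions $\pi_1E(X\times\mathbb A^1)\to\pi_1E(X)$ at $t=0$ and $t=1$ agree, since both are inverse to pullback. Apply this to the image of an elementary matrix $e_{ij}(at)$ with $a\in\mathcal O(X)$. It follows that $f$ kills every elementary matrix.

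The map $E\to E\sqcup_{BGL}BGL^+$ is therefore objectwise acyclic and an isomorphism on fundamental groups. So it is an equivalence, and the space of extensions of $f$ to $BGL^+$ is contractible. ∎

Let $\mathcal A\subset\mathrm{Sm}_B$ be the full subcategory of strongly noetherian Tate affinoids.

**Lemma 5.2.** *Every sheaf on $\mathrm{Sm}_B$ is right Kan extended from $\mathcal A$. Hence a map of presheaves that is an equivalence on $\mathcal A$ is a motivic equivalence.*

*Proof.* Applying the functors $\operatorname{Map}_{\mathcal V}(v,-)$, we reduce to a sheaf of spaces $E$. Let $E'$ be the right Kan extension of $E|_{\mathcal A}$. Any open cover, pulled back to an object of $\mathcal A$, is refined by a rational cover. So $E'$ is a sheaf for open covers.

The map $E\to E'$ is an equivalence on $\mathcal A$. Covering by rational subsets shows that it is an equivalence on open subsets of objects of $\mathcal A$. Čech descent then gives the equivalence everywhere. ∎

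For a $\pi$-complete, $\pi$-torsion-free ring $R$, consider the simplicial rings
$$R_j^m=R\langle t_0,\dots,t_m\rangle/(t_0+\dots+t_m-\pi^j).$$
They form a tower in $j$ under $t_i\mapsto\pi t_i$. Put
$$W_{j,n}^\bullet=\operatorname{fib}\big(\tau_{\ge1}K(R_j^\bullet)\to\tau_{\ge1}K(R_j^\bullet/\pi^n)\big).$$
These spectra are 1-connective, since the map on $K_1$ is surjective. The next lemma is essentially [KST1, Thm. 6.9].

**Lemma 5.3.** *For all $i$ and $j$, the tower $\{\pi_i|W^\bullet_{j,n}|\}_n$ is pro-zero.*

*Proof.* Before completion, $R_j^\bullet$ is the bar construction computing $R\otimes^L_{R[x]}R$ for $x\mapsto0$ and $x\mapsto\pi^j$. To see this, use the partial sums of the $t_i$ as coordinates. Its chain complex consists of free $R$-modules, so it is chain homotopy equivalent to $R\xrightarrow{\pi^j}R$. Completion preserves this homotopy equivalence. In particular, $\pi^j$ kills $\pi_*R_j^\bullet$.

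The surjection $GL(R_j^\bullet)\to GL(R_j^\bullet/\pi^n)$ has kernel $G_n=1+M_\infty(\pi^nR_j^\bullet)$. As a pointed simplicial set, $G_n\cong M_\infty(R_j^\bullet)$. Under this identification, the inclusion $G_{n+j}\subset G_n$ is multiplication by $\pi^j$. So it is trivial on all homotopy groups. Consequently
$$|BGL(R_j^\bullet)|\to\{|BGL(R_j^\bullet/\pi^n)|\}_n$$
is an isomorphism on homotopy pro-groups, and hence on homology pro-groups [KST1, Lemma 2.11].

Replacing $BGL$ degreewise by $BGL^+=\Omega^\infty\tau_{\ge1}K$ does not change homology. The resulting realisations are connected infinite loop spaces. For towers of connected nilpotent spaces, a homology pro-isomorphism is a homotopy pro-isomorphism [KST1, Prop. 2.12]. The lemma follows. ∎

**Lemma 5.4.** *Let $P_j^\bullet\to Q_j^\bullet$ be a map of towers of simplicial connective spectra. Suppose that the fibres $W_j^\bullet$ are degreewise 1-connective, and that $\{\pi_i|W_j^\bullet|\}_j$ is pro-zero for all $i$. Then*
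$$|\lim_jc\Omega^\infty P_j^\bullet|\to|\lim_jc\Omega^\infty Q_j^\bullet|$$
*is an equivalence in $\mathcal V$.*

*Proof.* Suppose first that $\mathcal V=\mathrm{Pro}(\mathrm{Spc}^+)$. Then realisation commutes with these limits. This is checked by mapping into a truncated space, because totalisations of uniformly truncated spaces commute with filtered colimits. Also, $\Omega^\infty$ commutes with realisations of connective spectra. Finally, $\{|P_j^\bullet|\}\to\{|Q_j^\bullet|\}$ is an equivalence in $\mathrm{Pro}(\mathrm{Sp}^+)$ by hypothesis.

In the other two cases, $\mathcal V$ is a hypercomplete ∞-topos in which countable products of spectra are t-exact [DYZ, §3.3]. So sequential limits lower connectivity by at most one, and they have Milnor sequences. Form $P^\bullet=\lim_jcP_j^\bullet$ in spectrum objects, and likewise $Q^\bullet$ and $W^\bullet$.

The object $W^\bullet$ is connective, so it is the fibre of $\tau_{\ge0}P^\bullet\to\tau_{\ge0}Q^\bullet$. Since $\Omega^\infty$ preserves limits and realisations of connective objects, it suffices to show that $|W^\bullet|=0$.

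Limits commute with finite skeleta. By the uniform connectivity bound, each homotopy sheaf of $|W^\bullet|$ and of $\lim_jc|W_j^\bullet|$ is computed on a finite skeleton. So these two objects agree. The second vanishes by the Milnor sequence. ∎

*Proof of Theorem B.* Let $F$ be the right Kan extension of $c\Omega^\infty K(\mathcal O(-))|_{\mathcal A}$. By Lemma 5.2, the canonical map factors as
$$\mathbb Z\times BGL\to F\to\mathcal K.$$
The first arrow is a motivic equivalence by Lemmas 5.1 and 5.2. For the second, it suffices to show that $\operatorname{Sing}F\to\operatorname{Sing}\mathcal K$ is an equivalence on each $X\in\mathcal A$.

Choose a ring of definition $R$ for $X$. The space $X\times\Delta^m$ is the increasing union of the affinoids with rings $R_j^m[1/\pi]$. Every map from an affinoid to it factors through one of these. Using also that the diagonal $n=j$ is cofinal, we see that the map in question is the map of Lemma 5.4 for
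$$P_j^\bullet=\tau_{\ge0}K(R_j^\bullet[1/\pi]),\qquad Q_j^\bullet=\tau_{\ge0}K^{(j)}(R_j^\bullet).$$

By (F1), $P_j^m\to Q_j^m$ is bijective on $\pi_0$. Its fibre is thus the connective cover of $\operatorname{fib}(K(R_j^m)\to K(R_j^m/\pi^j))$. By completeness, this last map is bijective on $K_0$ and surjective on $K_1$. So the fibre is $W_{j,j}^m$. Lemma 5.3 shows that the diagonal tower satisfies the hypothesis of Lemma 5.4. This proves part 1.

If $B$ is regular of excellent type, then so is every object of $\mathrm{Sm}_B$, by Lemma 4.1. By Theorem A, $\mathcal K$ is motivic and agrees with $\Omega^\infty K^{\rm an}$. Part 2 follows. ∎

## 6. Proof of Theorem C

The idea is to place infinitely many singularities in one noetherian ring, each requiring a larger power of $\sigma$.

**The ring.** For $n\ge1$ put
$$\Lambda_n=\mathbb Q[\pi,x_n,y_n]/(y_n^2-x_n^3-\pi^{6n}).$$
Let $\Lambda$ be the tensor product of all the $\Lambda_n$ over $\mathbb Q[\pi]$. Localise $\Lambda$ at the complement of the union of the primes $(\pi,x_n,y_n)$. Let $R$ be the $\pi$-adic completion of the result. It is $\pi$-torsion-free.

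The ring $R/\pi$ is Hochster's curve with infinitely many cusps. By [Ho, Prop. 1], it is a one-dimensional noetherian domain whose maximal ideals are exactly the $(x_n,y_n)$. So $R$ is a two-dimensional noetherian domain, with maximal ideals $\mathfrak m_n=(\pi,x_n,y_n)$. Its completed local rings are
$$O_n=L_n[[\pi,x,y]]/(y^2-x^3-\pi^{6n}),\qquad L_n=R/\mathfrak m_n.$$
These are isolated hypersurface singularities. Hence $R$ is normal, and $A=R[1/\pi]$ is a Dedekind domain.

**Rational localisations.** A rational localisation of $A$ has the form $\widehat C[1/\pi]$, where $C$ is a finitely generated $R$-algebra with $C[1/\pi]=A[1/g]$. Let $C_n$ be the $\pi$-adic completion of $C\otimes_RO_n$. The ring $C\otimes_RO_n$ is excellent and is regular away from $\pi$. So $C_n[1/\pi]$ is regular.

The maps $\widehat C\to C_n$ are flat, since the rings are noetherian and complete and the maps are flat modulo every power of $\pi$. Their images on spectra cover $\operatorname{Spec}(C/\pi)$, and hence all closed points. By going down, they cover $\operatorname{Spec}\widehat C$. Thus $\widehat C[1/\pi]$ is regular.

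**A line bundle.** By (F1), it suffices to show that no power $\sigma^j$ kills the kernel of $K_0(A\langle t\rangle)\to K_0(A)$. Fix $j$, choose $n\ge j+2$, and write $x=x_n$ and $y=y_n$. In $R\langle t\rangle$ put
$$\alpha=\pi^{2n+1}t,\qquad\beta=\pi^{3n}(1+\pi^3t^3)^{1/2}.$$
Then $\beta^2=\alpha^3+\pi^{6n}$, so
$$(y-\beta)(y+\beta)=(x-\alpha)(x^2+\alpha x+\alpha^2).\tag{5}$$
Let $\mathcal L$ be the ideal $(x-\alpha,y-\beta)$ of the domain $A\langle t\rangle$. Modulo $\mathcal L$, the element $y+\beta$ equals the unit $2\beta$. By (5), $\mathcal L$ is generated by $x-\alpha$ near its zero locus. So $\mathcal L$ is invertible.

For $z\in\{0,\pi^j\}$, put $J_z=(x-\alpha(z),y-\beta(z))\subset R$. The ring $R/J_z$ is local with completion $L_n[[\pi]]$. So $J_z$ is a prime of height one that does not contain $\pi$. The fibre of $\mathcal L$ at $t=z$ surjects onto the invertible ideal $J_zA$, and is therefore isomorphic to it.

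Suppose that $\sigma^j$ kills the class $[\mathcal L]-[J_0A\otimes_AA\langle t\rangle]$. Evaluating at $t=1$ and taking determinants gives $J_{\pi^j}A=hJ_0A$ for some $h\in\operatorname{Frac}(R)^\times$. Since $(\pi)$ is prime, we can multiply $h$ by a power of $\pi$ to make it a unit at $(\pi)$. The divisorial ideals $J_{\pi^j}$ and $hJ_0$ then agree at every prime of height one, so they are equal. Thus $J_{\pi^j}\cong J_0$ as $R$-modules.

**The contradiction.** We compare Fitting ideals over $O_n$. Write $a=\alpha(z)$ and $b=\beta(z)$. The elements $x-a$ and $y-b$ form a regular sequence in $L_n[[\pi,x,y]]$. So their relations in $O_n$ are generated by the Koszul relation and by (5). Hence
$$\operatorname{Fitt}_1(J_zO_n)=(x-a,\ y-b,\ y+b,\ x^2+ax+a^2)=(x-a,\ y,\ \pi^{3n}).$$
Here we used that $b$ is a unit times $\pi^{3n}$, and that $\pi^{3n}$ divides $a^2$.

For $z=0$ we have $a=0$, and for $z=\pi^j$ we have $a=\pi^{2n+1+j}$. Since $2n+1+j<3n$, the two Fitting ideals differ. This contradicts $J_{\pi^j}\cong J_0$. ∎
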